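\documentclass[12pt,letterpaper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\al}{\alpha}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}
\newcommand{\dist}{\mathrm{dist}}

\title{A Short Proof of the Equivalence of\\ Small and Large Quasi-kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An independent set $Q$ of a digraph is a quasi-kernel if every vertex is at most two steps away from $Q$. The Small and Large Quasi-kernel Conjectures ask, respectively, for a quasi-kernel with few vertices and for one with a large closed out-neighborhood $N^+[Q]$. Spiro recently proved that for each $0<\al<1$ the bounds
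\[|N^+[Q]|\ge \Omega(n^\al)\qquad\text{and}\qquad |Q|\le n-\Omega\big(n^{\frac{1}{2-\al}}\big)\]
are equivalent: the first can be achieved in all $n$-vertex digraphs exactly when the second can be achieved in all source-free ones.

We give a shorter proof, with no loss in the constants. One counting inequality, valid for every quasi-kernel, replaces the exchange argument of the original proof, and doubling each vertex replaces its minimal counterexample argument.
\end{abstract}

\section{Introduction}

Digraphs in this note are finite and loopless, and opposite arcs are allowed. For a set $S$ of vertices of a digraph $D$, let $\dist_D(S,v)$ be the least length of a directed path from $S$ to $v$. We write $N_D^+[S]$ for the set of vertices $v$ with $\dist_D(S,v)\le 1$ and put $N_D^+(S)=N_D^+[S]\sm S$, dropping the subscript when there is only one digraph in play. A set is \textit{independent} if it spans no arc, and $D$ is \textit{source-free} if each of its vertices has an in-neighbor.

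\begin{defn}
A \textit{quasi-kernel} of $D$ is an independent set $Q$ such that $\dist_D(Q,v)\le 2$ for every $v\in V(D)$.
\end{defn}

Quasi-kernels always exist, by a theorem of Chv\'atal and Lov\'asz~\cite{CL}. Two conjectures describe how good a quasi-kernel one can hope to find. The first was made by P.L.\ Erd\H{o}s and Sz\'ekely in 1976 (see \cite{ES} and the survey \cite{survey}), and the second by Spiro~\cite{SpiroGen}.

\begin{conj}[Small Quasi-kernel Conjecture]
If $D$ is source-free, then some quasi-kernel of $D$ has at most $\frac12|V(D)|$ vertices.
\end{conj}

\begin{conj}[Large Quasi-kernel Conjecture]
For any digraph $D$, some quasi-kernel $Q$ of $D$ satisfies $|N^+[Q]|\ge \frac12|V(D)|$.
\end{conj}

Spiro~\cite{SpiroGen} deduced the second conjecture from the first. Ai, Liu, and Peng~\cite{ALP} obtained a converse with a weaker constant, and Ai, Gutin, Liu, and Meng~\cite{AGLM} removed this loss. For general digraphs, however, only sublinear bounds are known. Rutschmann~\cite{Rut} showed that a bound of order $n^\al$ for the large problem gives one of the form $n-\Omega(n^\al)$ for the small problem, and Spiro then determined the exact relation between the two exponents.

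\begin{thm}[Spiro~\cite{SpiroEq}]\label{main}
For each $0<\al<1$, statement (a) below holds if and only if statement (b) does.
\begin{itemize}
\item[(a)] For some constant $c>0$ and all $n$, each digraph on $n$ vertices has a quasi-kernel $Q$ such that
\[|N^+[Q]|\ge cn^\al.\]
\item[(b)] For some constant $c'>0$ and all $n$, each source-free digraph on $n$ vertices has a quasi-kernel $Q$ such that
\[|Q|\le n-c'n^{\frac{1}{2-\al}}.\]
\end{itemize}
\end{thm}

Wang and Chen~\cite{WC} have since proved (a) for $\al=3/4$ and used Theorem~\ref{main} to obtain (b) with exponent $4/5$. They also remark, without giving details, that this case of (b) follows from their bound on the number of quasi-kernel neighborhoods needed to cover a digraph.

The purpose of this note is to give a simpler proof of Theorem~\ref{main}. The proof in \cite{SpiroEq}, which is the only one we know of, spends most of its effort on deriving (b) from (a). It splits a minimum quasi-kernel into two parts and covers the vertices at distance two from it by neighborhoods of quasi-kernels of the subdigraph they induce. It then builds a competing quasi-kernel from each member of the cover, and a separate minimality argument shows that these exchanges account for the whole of one part.

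We keep Spiro's greedy covering, but need neither the splitting nor the exchanges. Suppose that no quasi-kernel of $D$ omits more than $s$ vertices. Then for \textit{every} quasi-kernel $Q$, at most $2s$ vertices have an in-neighbor in $N^+[Q]$. Under (a), the greedy process covers $D$ itself by $O(s^{1-\al})$ such neighborhoods, so a source-free $D$ has only $O(s^{2-\al})$ vertices. This is (b). In the other direction we apply (b) once, to an explicit auxiliary digraph, and no induction is needed.

\medskip

\textbf{AI Declaration}. The proofs and text of this note were produced by an AI model. Ideas taken from earlier work are credited where they are used.

\section{Preliminaries}

We write $D-S$ for the subdigraph of $D$ induced by $V(D)\sm S$. Our first lemma is the step behind the theorem of Chv\'atal and Lov\'asz~\cite{CL}, in the form used in \cite{Rut,SpiroEq}. We include its proof to keep the note self-contained.

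\begin{lem}\label{extend}
If $I$ is an independent set of $D$, then each quasi-kernel $R$ of $D-N_D^+[I]$ is contained in a quasi-kernel of $D$.
\end{lem}
\begin{proof}
No arc goes from $I$ to $R$, so $Q=R\cup(I\sm N_D^+(R))$ is independent. All of $I$ lies within one step of $Q$, and hence all of $N^+_D[I]$ lies within two. The remaining vertices are within two steps of $R$.
\end{proof}

Let $s(D)$ denote the maximum of $|V(D)\sm Q|$ over the quasi-kernels $Q$ of $D$. The next lemma is the inequality on which our proof rests. It comes from shrinking a quasi-kernel without changing its out-neighborhood, a familiar device that appears in \cite{AGGYZ,AGLM,ALP,KLS,Rut} and that Spiro~\cite{SpiroEq} applies to a minimum quasi-kernel. What makes the exchanges unnecessary is applying it to all quasi-kernels, with one bound for all of them.

\begin{lem}\label{count}
If $Q$ is a quasi-kernel of $D$, then at most $2s(D)$ vertices have an in-neighbor in $N^+[Q]$.
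\end{lem}
\begin{proof}
Let $B$ be the set of these vertices. They are the ends of the directed walks of length 1 or 2 that start in $Q$, so $V(D)\sm B\sub Q$. Choose an in-neighbor in $Q$ for each vertex of $N^+(Q)$, and let $P$ be the set of chosen vertices. Then $|P|\le |N^+(Q)|\le s(D)$.

The set $Q'=P\cup (V(D)\sm B)$ lies in $Q$ and is therefore independent. A walk of length 1 or 2 from $Q$ has its second vertex in $N^+(Q)$, so its first vertex can be replaced by one in $P$. Thus all of $B$ is within two steps of $P$, and $Q'$ is a quasi-kernel. Consequently
\[s(D)\ge |V(D)\sm Q'|=|B\sm P|\ge |B|-s(D).\qedhere\]
\end{proof}

\section{Proof of Theorem~\ref{main}}

Fix $0<\al<1$. Both statements are trivial for the empty digraph, so we consider only $n\ge 1$.

We first pass from small quasi-kernels to large ones. As in \cite{SpiroGen,SpiroEq}, we attach many leaves to each vertex. Sources are dealt with by a blow-up, another standard construction for these problems (see for example \cite{AGLM,ALP}).

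\begin{lem}\label{small to large}
If (b) holds with constant $c'$, then (a) holds with $c=2(c'/4)^{2-\al}$.
\end{lem}
\begin{proof}
Let $D$ have $n$ vertices, and put $K=(4/c')^{2-\al}$ and $k=\lfloor Kn^{1-\al}\rfloor$. Build a digraph $H$ as follows. Replace each vertex $v$ of $D$ by two \textit{copies} $v_1,v_2$ joined by arcs in both directions, and replace each arc $uv$ by the four arcs $u_iv_j$. Then give each $v_1$ its own $k$ \textit{leaves}, that is, new vertices whose only incident arc comes from $v_1$.

The digraph $H$ is source-free and has $(k+2)n\ge Kn^{2-\al}$ vertices. By (b), it has a quasi-kernel $Q'$ that omits at least $c'K^{\frac1{2-\al}}n=4n$ vertices. There are only $2n$ copies, so $Q'$ omits at least $2n$ leaves.

Let $Q$ be the set of vertices of $D$ with a copy in $Q'$; it is independent because $Q'$ is. A directed path of $H$ that ends at a copy contains no leaf, so forgetting subscripts gives
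\[\dist_D(Q,v)\le \dist_H(Q',v_1)\qquad\text{for all }v\in V(D).\]
In particular $Q$ is a quasi-kernel of $D$. Moreover, if $Q'$ omits a leaf of $v_1$, then it reaches that leaf through $v_1$, so $\dist_H(Q',v_1)\le 1$ and $v\in N_D^+[Q]$. Counting the omitted leaves, we get
\[2n\le k\,|N_D^+[Q]|\le Kn^{1-\al}|N_D^+[Q]|,\]
and so $|N^+_D[Q]|\ge (2/K)n^\al=cn^\al$.
\end{proof}

We turn to the converse. The deletion process below and the estimate of its length come from \cite[Lemma~3.3]{SpiroEq}. Here the process is run on the whole digraph, and we use the fact that its first step leaves at most $s(D)$ vertices.

\begin{lem}\label{large to small}
If (a) holds with constant $c$, then (b) holds with $c'=\big(\frac{c(1-\al)}{4}\big)^{\frac1{2-\al}}$.
\end{lem}
\begin{proof}
Let $D$ be source-free with $n$ vertices, and put $s=s(D)$. We must show that $s\ge c'n^{\frac1{2-\al}}$. Note that $s\ge1$ because $D$ has an arc, and that $c\le 1$ by (a) for the one-vertex digraph.

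Set $D_0=D$ and write $n_i=|V(D_i)|$. As long as $D_i$ is nonempty, use (a) to choose a quasi-kernel $Q_i$ of $D_i$ for which $X_i=N^+_{D_i}[Q_i]$ has at least $cn_i^\al$ vertices, and set $D_{i+1}=D_i-X_i$. This ends with a partition $X_0,\ldots,X_{t-1}$ of $V(D)$.

Applying Lemma~\ref{extend} with $I=Q_{i-1},\ldots,Q_0$ in turn shows that $Q_i$ is contained in a quasi-kernel of $D$, whose closed out-neighborhood then contains $X_i$. By Lemma~\ref{count}, at most $2s$ vertices of $D$ have an in-neighbor in $X_i$. Since $D$ is source-free, every vertex has an in-neighbor in some $X_i$, and therefore
\[n\le 2st.\]

It remains to bound $t$. We have $n_1\le s$, as $Q_0$ is a quasi-kernel of $D$. Hence
\[c(t-1)\le \sum_{i=1}^{t-1}\frac{n_i-n_{i+1}}{n_i^\al}\le \int_0^{s}x^{-\al}\,dx=\frac{s^{1-\al}}{1-\al}.\]
Since $s\ge 1$ and $c\le 1$, this gives $t\le \frac{2}{c(1-\al)}s^{1-\al}$. Thus $n\le \frac{4}{c(1-\al)}s^{2-\al}$, which is the required bound on $s$.
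\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Lemma~\ref{large to small} shows that (a) implies (b), and Lemma~\ref{small to large} shows that (b) implies (a).
\end{proof}

The constants in these two lemmas are at least as large as the values $c=\frac18(c')^{2-\al}$ and $c'=\frac{c(1-\al)}{4}$ obtained in \cite{SpiroEq}. The proof also works if opposite arcs are forbidden. In Lemma~\ref{small to large} one then uses three copies of each vertex, forming a directed triangle, so that at least $n$ leaves are omitted and $c$ is halved.

\begin{thebibliography}{99}

\bibitem{AGGYZ}
J.~Ai, S.~Gerke, G.~Gutin, A.~Yeo, and Y.~Zhou.
Results on the small quasi-kernel conjecture.
\textit{Discrete Math.}, 346(7):113435, 2023.

\bibitem{AGLM}
J.~Ai, G.~Gutin, X.~Liu, and X.~Meng.
Small and large quasi-kernels: a weighted transfer theorem.
arXiv:2610.23487, 2026.

\bibitem{ALP}
J.~Ai, X.~Liu, and F.~Peng.
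A variable version of the quasi-kernel conjecture.
\textit{Electron. J. Combin.}, 32(2):P2.53, 2025.

\bibitem{CL}
V.~Chv\'atal and L.~Lov\'asz.
Every directed graph has a semi-kernel.
In \textit{Hypergraph Seminar}, Lecture Notes in Math.\ 411, page 175. Springer, 1974.

\bibitem{survey}
P.~L. Erd\H{o}s, E.~Gy\H{o}ri, T.~R. Mezei, N.~Salia, and M.~Tyomkyn.
On the small quasi-kernel conjecture---a survey.
In \textit{Information Theory and Related Fields}, pages 98--110. Springer, 2025.

\bibitem{ES}
P.~L. Erd\H{o}s and L.~A. Sz\'ekely.
Two conjectures on quasi-kernels.
In \textit{Fete of Combinatorics and Computer Science}, Bolyai Soc.\ Math.\ Stud.\ 20, pages 357--358. Springer, 2010.

\bibitem{KLS}
A.~V. Kostochka, R.~Luo, and S.~Shan.
Towards the small quasi-kernel conjecture.
\textit{Electron. J. Combin.}, 29(3):P3.49, 2022.

\bibitem{Rut}
D.~Rutschmann.
Small and large quasi-kernels in general digraphs.
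arXiv:2610.29659, 2026.

\bibitem{SpiroEq}
S.~Spiro.
Equivalence of small and large quasi-kernels.
arXiv:2611.22881, 2026.

\bibitem{SpiroGen}
S.~Spiro.
Generalized quasikernels in digraphs.
\textit{European J. Combin.}, 133:104307, 2026.

\bibitem{WC}
X.~Wang and B.~Chen.
A step toward large and small quasi-kernel conjectures.
arXiv:2612.16059, 2026.

\end{thebibliography}

\end{document}
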